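\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\op}{\mathrm{open}}
\newcommand{\cl}{\mathrm{closed}}

\title{Improved Approximation Algorithms for Capacitated Vehicle Routing:\\ Equidistant Customers, Graphic Metrics, and Fixed Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Capacitated Vehicle Routing Problem (CVRP) has a $2$-approximation algorithm for splittable demands, while the best published ratio for unsplittable demands is $\frac52$. We do not close this gap in general metrics. We close it when all customers have the same distance to the depot and an arbitrary metric among themselves, a case that contains both bin packing and the shortest Hamiltonian path problem. Our algorithm has ratio $2$ for arbitrary demands and capacity and runs in $O(n^2)$ time. It shows that the integrality gap of the set-partitioning LP is exactly $2$ on these instances. The same method improves the ratio for capacitated cycle covering from $2+\frac27$ to $2$, again matching the integrality gap.

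For unit demands, we improve the ratio in graphic metrics from $1.95$ to $1.875$, and we obtain a ratio below $2-\frac{5}{4k}$ in general metrics for every fixed capacity $k\geq3$.
\end{abstract}

\section{Introduction}
An instance of CVRP has a depot $v_0$, a set $V$ of $n$ customers with demands, a metric $w$ on $V\cup\{v_0\}$, and a capacity $k$. A tour leaves the depot, delivers at most $k$ units, and returns. The task is to meet all demands with tours of minimum total weight. Demands are \emph{unsplittable} if each customer must be served by one tour, and \emph{splittable} otherwise. In the \emph{unit-demand} version all demands equal $1$.

The classical approach is Iterated Tour Partitioning (ITP), which cuts a Hamiltonian cycle into tours. With the Christofides--Serdyukov cycle~\cite{Chr,Ser}, it has ratio $\frac52$ for unit demands~\cite{HR,AG90} and $\frac72$ for unsplittable demands~\cite{AG87}. Blauth, Traub, and Vygen~\cite{BTV} lowered both ratios by small constants, and Friggstad \emph{et al.}~\cite{FMRS} reached $3.194$ for unsplittable demands. For fixed $k$, Zhao and Xiao~\cite{ZXfixed} obtained $\frac52-\Theta(\frac1{\sqrt k})$ and $\frac52+\ln2-\Theta(\frac1{\sqrt k})$ for the two versions. They later used matroid parity to construct a better Hamiltonian cycle, which gives ratio $2$ for unit and splittable demands~\cite{ZXparity}. Building on that cycle, Wang~\cite{Wang} gave a $\frac52$-approximation for unsplittable demands.

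The natural next question is whether unsplittable CVRP also admits ratio $2$. No smaller ratio can be proved against the set-partitioning LP. Each of the two parts of a simple solution already loses a factor of $2$ by itself: trees are doubled to obtain routes, and vehicles may be only half full. So a proof of ratio $2$ for such a solution can afford no further loss.

\emph{This paper falls short of answering the question for all metrics.} It answers it for equidistant customers, and it gives two smaller improvements for unit demands.

\medskip\noindent\textbf{Other Related Work.}
In \emph{capacitated cycle covering} there is no depot, and each cycle pays a fixed charge in addition to its length. Traub and Tr\"obst~\cite{TT} gave a $(2+\frac27)$-approximation, which to our knowledge is the best known. They compare with a relaxation of covering by trees, so their guarantee also applies to equidistant CVRP. They also show that this relaxation cannot certify ratio $2$ for cycle covering.

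For unit demands in graphic metrics, M\"omke and Zhou~\cite{MZ} obtained ratio $1.95$. On trees, unsplittable CVRP has a classical $2$-approximation~\cite{LLM}. A PTAS for Euclidean CVRP was recently given in~\cite{PTAS}.

\subsection{Our Contributions}
For unsplittable demands, we have the following results.
\begin{enumerate}
\item We bound the set-partitioning LP from below separately at each distance scale (Section~\ref{sec:lb}). The bound gives customers in components of small demand a discount on their share of the vehicle cost.
\item We show that tour partitioning can earn exactly this discount (Section~\ref{sec:open}). We cut a cycle only between runs of customers from different such components, so each cut deletes a long edge. This gives ratio $2$ for equidistant CVRP, and ratio $2\lambda$ when the depot distances differ by a factor of at most $\lambda$.
\item The same forest and a second lower bound give ratio $2$ for capacitated cycle covering (Section~\ref{sec:closed}).
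\end{enumerate}
The forest is the greedy forest of Imieli\'nska, Kalantari, and Khachiyan~\cite{IKK} (see also~\cite{GW}), stopped at a threshold. Cutting at multiples of half the capacity is due to Altinkemer and Gavish~\cite{AG87}. What we add is the choice of the edges to cut and the lower bounds that match it.

For unit demands, we trade the cycle of~\cite{ZXparity} against earlier constructions.
\begin{enumerate}
\item A refinement of the radial inequality of~\cite{MZ} gives ratio $\frac{15}8$ in graphic metrics (Section~\ref{sec:graphic}).
\item The home-edge bounds of~\cite{ZXfixed} give a ratio below $2-\frac5{4k}$ in general metrics (Section~\ref{sec:fixed}). This is a short consequence of the two cited papers.
\end{enumerate}

\begin{table}[ht]
\centering\small
\begin{tabular}{lcc}
\hline
Problem & Previous result & Our result\\
\hline
Unsplittable CVRP, equidistant customers & $2+\frac27$~\cite{TT} & $\mathbf{2}$\\
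Capacitated cycle covering & $2+\frac27$~\cite{TT} & $\mathbf{2}$\\
Unit-demand CVRP, graphic metrics & $1.95$~\cite{MZ} & $\mathbf{1.875}$\\
Unit-demand CVRP, fixed $k\ge5$ & $2-\frac1k$ (ITP on the cycle of~\cite{ZXparity}) & $2-\frac{5k-7}{k(4k-6)}$\\
\hline
\end{tabular}
\caption{Previous and new approximation ratios.}
\end{table}

\section{Definitions and Notations}
\subsection{Problem Definitions}
In Sections~\ref{sec:lb}--\ref{sec:closed}, demands are unsplittable and scaled so that the capacity is $1$. Thus $d_v\in(0,1]$, and we write $d(S)=\sum_{v\in S}d_v$.

\begin{definition}
A \emph{fixed-charge instance} consists of customers $V$ with demands $d$, a metric $w$ on $V$, and a charge $\gamma>0$. A \emph{route} is a nonempty sequence $P=(u_1,\dots,u_q)$ of distinct customers with $d(P)\le1$. Its \emph{open cost} is $\gamma+\sum_{i<q}w(u_i,u_{i+1})$. Its \emph{closed cost} is the open cost plus $w(u_q,u_1)$. The goal is to partition $V$ into routes of minimum total cost.
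\end{definition}

The closed version is capacitated cycle covering. If every customer of a CVRP instance has distance $h>0$ to the depot, then the instance is the open version with $\gamma=2h$. We call such an instance \emph{equidistant}.

The \emph{set-partitioning LP} has a variable $x_P\ge0$ for each route $P$. It minimizes the total cost subject to $\sum_{P\ni v}x_P=1$ for all $v\in V$. We denote its values for the two cost functions by $\LP_\op$ and $\LP_\cl$. Our algorithms do not solve it.

\subsection{Some Notations}
A set $S\subseteq V$ is \emph{light} if $d(S)\le\frac12$, and \emph{heavy} otherwise. We use the following notations.
\begin{itemize}
\item $\tau=\gamma/2$.
\item $G_s$: the graph on $V$ formed by all edges of weight at most $s$.
\item $\ell(s)$: the number of light components of $G_s$.
\item $y_v$: the least $s\in[0,\tau)$ for which the component of $v$ in $G_s$ is heavy, or $\tau$ if there is no such $s$.
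\end{itemize}
For $s\in[0,\tau)$, the component of $v$ in $G_s$ is light if and only if $s<y_v$.

\section{Lower Bounds}\label{sec:lb}
For a route $P$, let $\ell_P(s)$ be the number of light components of $G_s$ that contain a customer of $P$. Every light component contains a customer, and that customer is covered with total weight $1$. So every feasible LP solution satisfies
\begin{equation}\label{eq:cover}
\ell(s)\le\sum_Px_P\,\ell_P(s).
\end{equation}

\begin{lemma}\label{lem:lb-open}
$\displaystyle 2\int_0^\tau\ell(s)\,ds+2\sum_{v\in V}d_v(\gamma-y_v)\le2\,\LP_\op$.
\end{lemma}
\begin{proof}
Fix a route $P$ and $s\in[0,\tau)$. Let $b(s)$ be the number of edges of the path $P$ with weight greater than $s$. Let $d^-(s)$ and $d^+(s)$ be the demand of $P$ in light and in heavy components of $G_s$, respectively. We claim that
\begin{equation}\label{eq:scale}
2\ell_P(s)+2d^-(s)+4d^+(s)\le2b(s)+4.
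\end{equation}
Deleting those $b(s)$ edges leaves $b(s)+1$ subpaths, each inside one component of $G_s$.

\textbf{Case 1: all subpaths lie in light components.} Then $\ell_P(s)\le b(s)+1$, $d^+(s)=0$, and $d^-(s)\le1$, so (\ref{eq:scale}) holds.

\textbf{Case 2: some subpath lies in a heavy component.} Then $\ell_P(s)\le b(s)$ and $2d^-(s)+4d^+(s)\le4$, so (\ref{eq:scale}) holds.

We integrate (\ref{eq:scale}) over $[0,\tau)$. On the left, a customer $v\in P$ contributes $2d_vy_v+4d_v(\tau-y_v)=2d_v(\gamma-y_v)$. On the right, $\int_0^\tau b(s)\,ds$ is at most the length of the path, and $4\tau=2\gamma$. Hence
\[
2\int_0^\tau\ell_P(s)\,ds+2\sum_{v\in P}d_v(\gamma-y_v)
\]
is at most twice the open cost of $P$. Multiplying by $x_P$ for an optimal $x$, summing over $P$, and using (\ref{eq:cover}) proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lb-closed}
$\displaystyle 2\int_0^\tau\ell(s)\,ds+2\gamma\,d(V)\le2\,\LP_\cl$.
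\end{lemma}
\begin{proof}
Now let $b(s)$ count the edges of weight greater than $s$ on the closed route $P$, with multiplicity. We claim that $2\ell_P(s)+4d(P)\le2b(s)+4$.

If $b(s)\ge1$, deleting these edges leaves only $b(s)$ subpaths, so $\ell_P(s)\le b(s)$ and the claim holds. If $b(s)=0$, then $P$ lies in one component of $G_s$. Either this component is heavy and $\ell_P(s)=0$, or it is light, $\ell_P(s)=1$, and $d(P)\le\frac12$. The claim holds in both cases.

Integrating over $[0,\tau)$ shows that $2\int_0^\tau\ell_P(s)\,ds+2\gamma\,d(P)$ is at most twice the closed cost of $P$. We finish as in Lemma~\ref{lem:lb-open}.
\end{proof}

\section{The Greedy Forest}\label{sec:forest}
Both algorithms start from the same forest $F$, computed in $O(n^2)$ time as follows.

\medskip
\noindent\textbf{Step 1.} Compute a minimum weight spanning tree $T$ of $V$, and let $F=(V,\emptyset)$.

\noindent\textbf{Step 2.} Scan the edges of $T$ of weight less than $\tau$ in nondecreasing order of weight. Add an edge to $F$ if at least one of its ends currently lies in a light component of $F$.
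\medskip

Let $F_s$ consist of the edges of $F$ of weight at most $s$. Let $\ell_F$ be the number of light components of the final forest.

\begin{lemma}\label{lem:forest}
For $s\in[0,\tau)$, the graphs $F_s$ and $G_s$ have the same light components. Moreover,
\[
2w(F)+\gamma\,\ell_F\le2\int_0^\tau\ell(s)\,ds.
\]
\end{lemma}
\begin{proof}
Let $S$ be a light component of $F_s$. No edge of $T$ of weight at most $s$ leaves $S$. Indeed, when such an edge was scanned, its end in $S$ lay in a light component, so the edge would have been added. The edges of $T$ of weight at most $s$ span every component of $G_s$, so $S$ is a component of $G_s$.

Conversely, let $S$ be a light component of $G_s$. It contains a component of $F_s$, which is light and hence equals $S$ by the previous paragraph.

Each edge added in Step 2 lowers the number of light components by at least one. Therefore $|\{e\in F:w(e)>s\}|+\ell_F\le\ell(s)$. All edges of $F$ have weight less than $\tau$, so integration gives $w(F)+\tau\ell_F\le\int_0^\tau\ell(s)\,ds$.
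\end{proof}

In particular, $v$ lies in a heavy component of $F$ if and only if $y_v<\tau$. We write $F_K$ for the tree of $F$ on a component $K$.

\section{A 2-Approximation for Equidistant CVRP}\label{sec:open}
A light component $K$ of $F$ is served by one route of cost at most $\gamma+2w(F_K)$. For heavy components, we need to earn the discount $y_v$ in Lemma~\ref{lem:lb-open}.

\subsection{Atoms and Runs}
Let $K$ be a heavy component of $F$, and let $v\in K$. If $y_v=0$, define $A(v)=\{v\}$. Otherwise, let $A(v)$ be the component of $v$ in the graph of all edges of weight less than $y_v$.

In the second case, $A(v)$ is a light component of $G_s$ for all $s$ slightly below $y_v$. It is therefore contained in $K$ by Lemma~\ref{lem:forest}, and all its customers have the same $y$-value. So the sets $A(v)$ partition $K$, and we call them \emph{atoms}. They have two properties.
\begin{itemize}
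\item An atom is either light or a single customer with demand greater than $\frac12$ and $y$-value $0$.
\item Every edge with exactly one end in $A(v)$ has weight at least $y_v$.
\end{itemize}

Suppose that $|K|\ge2$. Then $K$ contains at least two atoms. Doubling and shortcutting $F_K$ gives a cycle $H_K$ on $K$ with $w(H_K)\le2w(F_K)$. A \emph{run} is a maximal sequence of consecutive customers of $H_K$ from one atom. A heavy run, which is a single customer, is called \emph{big}. We write $y(R)$ for the common $y$-value in a run $R$.

We number the runs $R_1,\dots,R_t$ along $H_K$. If there is a big run, we take one as $R_1$. Otherwise, we take a run of maximum $y$-value. Let $e_i$ be the edge of $H_K$ that enters $R_i$. Then
\begin{equation}\label{eq:edge}
w(e_i)\ge y(R_i).
\end{equation}

\subsection{The Partition}
\begin{lemma}\label{lem:partition}
For each heavy component $K$ of $F$, we can compute in $O(|K|^2)$ time a partition of $K$ into routes of total open cost at most
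\[
2w(F_K)+2\sum_{v\in K}d_v(\gamma-y_v).
\]
\end{lemma}
\begin{proof}
If $K=\{v\}$, then $d_v>\frac12$ and $y_v=0$, and one route of cost $\gamma$ suffices. So assume that $|K|\ge2$. We first describe a random partition.

Let $a_i=d(R_1)+\dots+d(R_i)$ and $a_0=0$, and represent $R_i$ by the open interval $J_i=(a_{i-1},a_i)$. Choose $U$ uniformly from $(\frac12,1)$. The \emph{cut points} are those of $U,U+\frac12,U+1,\dots$ that are smaller than $a_t$. Almost surely, no cut point is an end of an interval.

A cut point is \emph{regular} if it is the first cut point in some $J_i$ with $i\ge2$. Every other cut point lies in $J_1$ or is the second one in its interval. In both cases its run is big. We delete the following edges from $H_K$:
\begin{itemize}
\item the edge $e_1$;
\item the edge $e_i$, if $J_i$ contains a regular cut point;
\item the edge $e_{i+1}$, if $i<t$ and $J_i$ contains a cut point that is not regular.
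\end{itemize}
The remaining paths are our routes.

\textbf{Feasibility.} Consider a path that starts with the run $R_i$, and let $(a,b)$ be the interval it represents. Its demand is $b-a$. If $J_i$ contains a cut point that is not regular, the path is the single customer $R_i$ and is feasible. So assume otherwise.

No later run of the path contains a cut point, because the edge entering such a run is deleted. If $i=1$, the path contains no cut point at all, so $b<U<1$.

If $i\ge2$, the path contains at most one cut point. We show that $a\ge U-\frac12$. If $R_1$ is big, then $a>\frac12>U-\frac12$. Otherwise no run is big, so $e_i$ was deleted because of a regular cut point $p\ge U$ in $J_i$. Then $a\ge p-\frac12\ge U-\frac12$.

Consequently, every point of the grid $U+\frac12\mathbb Z$ in $(a,b)$ is a cut point. So $(a,b)$ contains at most one grid point, which implies $b-a\le1$.

\textbf{Cost.} The number of paths equals the number of deleted edges. So the total open cost is
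\[
w(H_K)+\sum_{e\text{ deleted}}\bigl(\gamma-w(e)\bigr).
\]
By (\ref{eq:edge}), the edge $e_1$ contributes at most $\gamma-y(R_1)$. An edge deleted because of a cut point in $J_i$ contributes at most $\gamma-y(R_i)$. For a regular cut point this follows from (\ref{eq:edge}), and otherwise from $y(R_i)=0$. Since $\gamma-y(R_i)\ge0$, we may charge this amount for every cut point in $J_i$.

Let $\mu_i$ be the length of $J_i\cap(0,\frac12)$. The expected number of cut points in $J_i$ is $2(d(R_i)-\mu_i)$. Since $K$ is heavy, $\sum_i2\mu_i=1$. The choice of $R_1$ gives
\[
\gamma-y(R_1)\le\sum_i2\mu_i\bigl(\gamma-y(R_i)\bigr),
\]
because either $2\mu_1=1$, or $y(R_1)$ is the largest $y$-value. Thus the expected cost is at most
\[
w(H_K)+\sum_i2d(R_i)\bigl(\gamma-y(R_i)\bigr)\le2w(F_K)+2\sum_{v\in K}d_v(\gamma-y_v).
\]

Every outcome partitions the path $H_K-e_1$ into consecutive routes. Dynamic programming over the prefixes of this path finds a cheapest feasible partition in $O(|K|^2)$ time, and its cost is at most the expectation.
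\end{proof}

\begin{theorem}\label{thm:open}
For equidistant unsplittable CVRP, and for the open version of any fixed-charge instance, there is a deterministic $O(n^2)$-time algorithm whose solution costs at most $2\,\LP_\op$. The integrality gap of the set-partitioning LP on these instances is exactly $2$.
\end{theorem}
\begin{proof}
We compute $F$, use one route for each light component, and apply Lemma~\ref{lem:partition} to each heavy component. All terms $d_v(\gamma-y_v)$ are nonnegative, so the total cost is at most
\[
2w(F)+\gamma\,\ell_F+2\sum_{v\in V}d_v(\gamma-y_v)
\le2\int_0^\tau\ell(s)\,ds+2\sum_{v\in V}d_v(\gamma-y_v)\le2\,\LP_\op,
\]
by Lemmas~\ref{lem:forest} and~\ref{lem:lb-open}.

For the lower bound, place $k+1$ customers of demand $\frac1k$ at one point. Every solution costs at least $2\gamma$. Giving weight $\frac1k$ to one route for each set of $k$ customers is LP-feasible and costs $\frac{k+1}k\gamma$. The ratio tends to $2$ as $k$ grows.
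\end{proof}

\begin{corollary}
If $0<h\le w(v_0,v)\le\lambda h$ for all $v\in V$, then unsplittable CVRP has a $2\lambda$-approximation algorithm.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:open} with $\gamma=2\lambda h$. Joining both ends of a route to the depot gives a tour whose weight is at most the open cost of the route. Conversely, the open cost of the customer sequence of any tour is at most $\lambda$ times the weight of the tour.
\end{proof}

\section{A 2-Approximation for Capacitated Cycle Covering}\label{sec:closed}
Closed routes cannot profit from deleted edges, but Lemma~\ref{lem:lb-closed} requires no discount. We use a standard splitting of trees (see~\cite{LLM,TT}) and include its proof.

\begin{lemma}\label{lem:split}
A heavy component $K$ of $F$ can be partitioned in linear time into fewer than $2d(K)$ sets of demand at most $1$, together with edge-disjoint subtrees of $F_K$ that contain them.
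\end{lemma}
\begin{proof}
We root $F_K$ and process it from the leaves. Each vertex $v$ keeps one \emph{active} set and a subtree that contains this set and $v$. Initially, both are $\{v\}$.

For each child of $v$, we extend the subtree of the child's active set by the edge to $v$. If the two active sets have total demand at most $1$, we merge them and their subtrees. Otherwise, we output the set of larger demand and keep the other one active. At the end, we output the active set of the root.

Suppose that $j$ sets are output before the end. If $j=0$, there is one set, and $1<2d(K)$. If $j\ge1$, each of the first $j-1$ sets has demand greater than $\frac12$. The $j$-th set and the set that it failed to merge with have total demand greater than $1$, and the latter is contained in the final set. Thus $d(K)>\frac{j-1}2+1$, that is, $j+1<2d(K)$.
\end{proof}

\begin{theorem}
For capacitated cycle covering, there is a deterministic $O(n^2)$-time algorithm whose solution costs at most $2\,\LP_\cl$. The integrality gap of the set-partitioning LP is exactly $2$.
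\end{theorem}
\begin{proof}
We split each heavy component of $F$ by Lemma~\ref{lem:split} and keep each light component whole. We then double and shortcut each subtree. The total closed cost is at most $2w(F)+\gamma\,\ell_F+2\gamma\,d(V)$. This is at most $2\,\LP_\cl$ by Lemmas~\ref{lem:forest} and~\ref{lem:lb-closed}. The example in the proof of Theorem~\ref{thm:open} gives the lower bound on the gap.
\end{proof}

\section{An Improvement for Graphic CVRP}\label{sec:graphic}
From now on, demands are $1$ and the capacity is an integer $k\ge3$. For $k\le2$, the problem is solved by matching. Let $I^*$ be an optimal solution, of weight $\OPT$. For a tour $C$, let $q_C$ be its number of customers, and define
\[
\Delta_C=\sum_{v\in C}w(v_0,v),\qquad \rho_C=\max_{v\in C}w(v_0,v).
\]
Let $\Delta=\sum_{C\in I^*}\Delta_C$. Note that $2\rho_C\le w(C)$. We use two known results.

\begin{lemma}[\cite{AG90}]\label{lem:itp}
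Given a Hamiltonian cycle $H$ on $V\cup\{v_0\}$, ITP finds in polynomial time a solution of weight at most $\frac2k\Delta+(1-\frac1k)w(H)$.
\end{lemma}

\begin{lemma}[\cite{ZXparity}, as stated in~\cite{Wang}]\label{lem:zx}
A Hamiltonian cycle $H_P$ on $V\cup\{v_0\}$ with $w(H_P)\le\sum_{C\in I^*}\bigl(2w(C)-2\rho_C\bigr)$ can be computed in polynomial time.
\end{lemma}

In graphic CVRP, $w$ is the shortest-path metric of a connected unweighted graph on $V\cup\{v_0\}$. The next lemma limits how many customers of a tour can be far from the depot.

\begin{lemma}\label{lem:graphic}
In a graphic metric, every tour $C$ with $1\le q_C\le k$ satisfies
\[
\frac2k\Delta_C+\frac{q_C}2-\rho_C\le\frac58w(C).
\]
\end{lemma}
\begin{proof}
Write $q=q_C$, $\rho=\rho_C$, and $c=w(C)$. Every edge has weight at least $1$, so $c\ge q+1$.

If $q=1$, the left side is at most $\frac12\le\frac58c$. If $q=2$, it is at most $\frac\rho3+1\le\frac c6+1\le\frac c2$. So assume that $q\ge3$.

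Let $h_1,\dots,h_q$ be the depot distances of the customers in the order of $C$. For $i\le\frac{q+1}2$, the tour has $q+1-2i$ edges between its $i$-th and its $(q+1-i)$-th customer. By the triangle inequality,
\[
h_i+h_{q+1-i}\le c-q+2i-1.
\]
For $x\in(0,\frac q2]$, let $g(x)=h_{\lceil x\rceil}+h_{q+1-\lceil x\rceil}$. Then $\Delta_C=\int_0^{q/2}g(x)\,dx$ for both parities of $q$.

We use the displayed bound for $x\le\frac q4$, and $g(x)\le2\rho$ for $x>\frac q4$. Let $f$ be the fractional part of $\frac q4$. Since $\int_0^{q/4}(2\lceil x\rceil-1)\,dx=\frac{q^2}{16}+f(1-f)$, we obtain
\[
\Delta_C\le\frac q4(c-q)+\frac{q^2}{16}+f(1-f)+\frac q2\rho.
\]
We have $\frac2qf(1-f)\le\frac18$, with equality for $q=3$, and because $f(1-f)\le\frac14$ for $q\ge4$. As $q\le k$, it follows that
\[
\frac2k\Delta_C+\frac q2-\rho\le\frac{c-q}2+\frac q8+\frac18+\frac q2=\frac c2+\frac{q+1}8\le\frac58c.\qedhere
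\]
\end{proof}

\begin{theorem}
For graphic CVRP with unit demands and arbitrary capacity, there is a $\frac{15}8$-approximation algorithm.
\end{theorem}
\begin{proof}
A minimum weight spanning tree has weight $n=\sum_{C\in I^*}q_C$. So the Christofides--Serdyukov cycle $H_{CS}$ has weight at most $n+\frac12\OPT$. We apply ITP to $H_{CS}$ and to $H_P$ and return the better solution. By Lemmas~\ref{lem:itp}, \ref{lem:zx}, and~\ref{lem:graphic}, its weight is at most
\[
\frac2k\Delta+\frac{w(H_{CS})+w(H_P)}2
\le\frac54\OPT+\sum_{C\in I^*}\Bigl(\frac2k\Delta_C+\frac{q_C}2-\rho_C\Bigr)\le\frac{15}8\OPT.\qedhere
\]
\end{proof}

\section{An Improvement for Splittable $k$-CVRP}\label{sec:fixed}
We return to general metrics, with $k$ fixed. As shown in~\cite[Section~2]{ZXfixed}, the splittable case reduces to unit demands. By adding dummy customers at the depot, we may also assume that every tour of $I^*$ has exactly $k$ customers.

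Let $\eta_C$ be the weight of the two edges of $C$ at the depot, called its home-edges. Let $\chi=\sum_{C\in I^*}\eta_C/\OPT$, where we assume $\OPT>0$. The following bound is obtained by partitioning a cycle cover whose cycle lengths are divisible by $k$.

\begin{lemma}[{\cite[Section~6]{ZXfixed}}]\label{lem:modk}
A solution of weight at most $\bigl(\frac{7k-9}{2k}-\frac{2k-4}k\chi\bigr)\OPT$ can be computed in polynomial time.
\end{lemma}

\begin{theorem}
For splittable and unit-demand CVRP with fixed capacity $k\ge3$, there is an approximation algorithm with ratio $2-\frac{5k-7}{k(4k-6)}<2-\frac5{4k}$.
\end{theorem}
\begin{proof}
Each $C\in I^*$ satisfies $\Delta_C\le\eta_C+(k-2)\rho_C$ and $\eta_C\le2\rho_C$. By Lemmas~\ref{lem:itp} and~\ref{lem:zx}, ITP on $H_P$ gives weight at most
\[
\sum_{C\in I^*}\Bigl(\frac{2k-2}kw(C)+\frac{2\eta_C-2\rho_C}k\Bigr)\le\frac{2k-2+\chi}k\OPT.
\]
This bound increases with $\chi$, while the bound of Lemma~\ref{lem:modk} decreases. They agree at $\chi=\frac{3k-5}{4k-6}$, where both equal $\bigl(2-\frac{5k-7}{k(4k-6)}\bigr)\OPT$. We return the better solution.
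\end{proof}

For example, the ratio is below $1.743$ for $k=5$ and below $1.874$ for $k=10$, compared with $1.800$ and $2.025$ in~\cite{ZXfixed}. For $k\in\{3,4\}$, the ratio $\frac32$ of~\cite{ZXfixed} remains better.

\section{Concluding Remarks}
For equidistant customers, unsplittable CVRP has ratio $2$, and the set-partitioning LP cannot certify a smaller ratio. Whether ratio $2$ is possible in every metric remains open.

Our proof pays separately for connecting the customers and for travelling to and from the depot. When depot distances vary widely, an optimal tour can do both with the same edges, by serving customers on its way out and back. The cycle of~\cite{ZXparity} accounts for this sharing but ignores demands. Our forest accounts for demands but ignores the sharing. We do not know how to combine the two without loss.

\begin{thebibliography}{99}\small
\bibitem{AG87} K. Altinkemer and B. Gavish. Heuristics for unequal weight delivery problems with a fixed error guarantee. \emph{Operations Research Letters}, 1987.
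\bibitem{AG90} K. Altinkemer and B. Gavish. Heuristics for delivery problems with constant error guarantees. \emph{Transportation Science}, 1990.
\bibitem{BTV} J. Blauth, V. Traub, and J. Vygen. Improving the approximation ratio for capacitated vehicle routing. \emph{Mathematical Programming}, 2023.
\bibitem{Chr} N. Christofides. Worst-case analysis of a new heuristic for the travelling salesman problem. Technical report, Carnegie Mellon University, 1976.
\bibitem{PTAS} Z. Friggstad, F. Grandoni, R. Mousavi, K. Ren, and M. R. Salavatipour. A PTAS for Euclidean capacitated vehicle routing. arXiv:2611.19018, 2026.
\bibitem{FMRS} Z. Friggstad, R. Mousavi, M. Rahgoshay, and M. R. Salavatipour. Improved approximations for CVRP with unsplittable demands. arXiv:2111.08138, 2021.
\bibitem{GW} M. X. Goemans and D. P. Williamson. Approximating minimum-cost graph problems with spanning tree edges. \emph{Operations Research Letters}, 1994.
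\bibitem{HR} M. Haimovich and A. H. G. Rinnooy Kan. Bounds and heuristics for capacitated routing problems. \emph{Mathematics of Operations Research}, 1985.
\bibitem{IKK} C. Imieli\'nska, B. Kalantari, and L. Khachiyan. A greedy heuristic for a minimum-weight forest problem. \emph{Operations Research Letters}, 1993.
\bibitem{LLM} M. Labb\'e, G. Laporte, and H. Mercure. Capacitated vehicle routing on trees. \emph{Operations Research}, 1991.
\bibitem{MZ} T. M\"omke and H. Zhou. Capacitated vehicle routing in graphic metrics. In \emph{SOSA}, 2023.
\bibitem{Ser} A. I. Serdyukov. On some extremal walks in graphs. \emph{Upravlyaemye Sistemy}, 1978.
\bibitem{TT} V. Traub and T. Tr\"obst. A fast $(2+\frac27)$-approximation algorithm for capacitated cycle covering. \emph{Mathematical Programming}, 2022.
\bibitem{Wang} Z. Wang. Improved approximation for unsplittable capacitated vehicle routing using quota trees. arXiv:2610.28501, 2026.
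\bibitem{ZXfixed} J. Zhao and M. Xiao. Improved approximation algorithms for capacitated vehicle routing with fixed capacity. arXiv:2210.16534.
\bibitem{ZXparity} J. Zhao and M. Xiao. Tight approximations for fixed-order vehicle routing with stochastic demands. arXiv:2610.16802, 2026.
\end{thebibliography}
\end{document}
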